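\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\upcl}[1]{\lfloor #1\rfloor}
\newcommand{\downcl}[1]{\lceil #1\rceil}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}

\title{Thin ends and end-injective spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rooted spanning tree of a graph is end-faithful if each end of the graph contains precisely one of its rooted rays.
Bowler and Pitz recently showed that such a tree can fail to exist even when all ends have countable degree and countably many dominating vertices.
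In their examples the spanning trees have too few rays.
They asked whether, for ends this small, one can at least always find an end-injective spanning tree, one with at most one rooted ray in each end.

We show that one cannot, and that in fact every conceivable number of rays can be forced.
We construct a connected graph, with all ends of countable combined degree, such that for each of its spanning trees, each $1\le d\le\aleph_0$ and each $0\le m\le d$, some finitely dominated end of degree~$d$ contains exactly $m$ rooted rays of the tree.
The same holds for $d=\aleph_0$ and $m=2^{\aleph_0}$, the only other possibility.
The graph has no topological spanning tree either.

On the positive side, if every end of a connected graph has countable degree or countably many dominating vertices, then the graph has a spanning tree without dominated rays.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

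Let $S$ be a rooted spanning tree of a graph~$G$.
The \emph{multiplicity} $m_S(\eps)$ of an end $\eps$ of $G$ is the number of rays of $S$ that start at the root and belong to~$\eps$.
It does not depend on the choice of the root.
The tree $S$ is \emph{end-faithful} if all multiplicities equal~$1$, and it \emph{misses} the ends of multiplicity~$0$.

A conjecture of Halin~\cite{Halin64} from 1964 asserted that end-faithful spanning trees exist in all connected graphs.
Halin confirmed it for countable graphs~\cite{Halin64} and for graphs that contain no subdivision of~$K_{\aleph_0}$~\cite{Halin78}.
It was disproved by Seymour and Thomas~\cite{SeymourThomas} and by Thomassen~\cite{Thomassen}, who constructed one-ended graphs all of whose spanning trees have too many rays.
By a result of Polat~\cite[Theorem~2.11]{Polat90}, the end of a one-ended counterexample must have uncountable degree and uncountably many dominating vertices.

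Bowler and Pitz~\cite{BP} have now shown that graphs with many ends behave differently.
Say that an end has \emph{countable combined degree} if both its degree and the number of vertices dominating it are countable, and write $|G|$ for the space formed by a graph $G$ and its ends.

\begin{theorem}[Bowler and Pitz~{\cite[Theorem~1.7]{BP}}]\label{BPThm}
There is a connected graph $G$, with all ends of countable combined degree, in which each spanning tree misses some end of degree~$1$ whose set of dominating vertices is finite and non-empty.
Moreover, a path-connected subspace of $|G|$ containing all vertices and ends always contains a circle.
\end{theorem}

This settled questions of Diestel~\cite[Problem~4.1]{Diestel92}, of Diestel and K\"uhn~\cite[Problem~7.7]{DiestelKuhn} and of Carmesin~\cite[Question~7.2]{Carmesin}.
But it concerns only one half of end-faithfulness.
A spanning tree is \emph{end-injective} if all multiplicities are at most~$1$, and both counterexamples of~\cite{BP} do have end-injective spanning trees.
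The other half was left open.

\begin{problem}[Bowler and Pitz 2026~{\cite[Problem~7.1]{BP}}]\label{ProbBP}
Let $G$ be a connected graph each of whose ends has countable degree or only countably many dominating vertices.
Must $G$ have an end-injective spanning tree?
\end{problem}

More generally, one may ask which multiplicities can be forced at ends of a given countable degree.
The converse question, of finding a spanning tree with a prescribed number of disjoint rays in every end, was studied by Polat~\cite{Polat01}.

\subsection*{Our results}
We answer Problem~\ref{ProbBP} in the negative, and we determine all multiplicities that can be forced.
Call a pair $(d,m)$ of cardinals \emph{admissible} if
\[
1\le d\le\aleph_0\ \text{ and }\ 0\le m\le d,\qquad\text{or}\qquad (d,m)=(\aleph_0,2^{\aleph_0}).
\]
For any spanning tree of any graph, the degree and the multiplicity of an end of countable degree form an admissible pair (Lemma~\ref{Admissible}).
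Theorem~\ref{BPThm} says that the pair $(1,0)$ can be forced.
The following graph forces all admissible pairs at once.

\begin{definition}\label{DefH}
We build an order tree $\T$ by recursion on its levels $\alpha<\omega_1$, and we assign to each node $t$ a set $D(t)$ of nodes below it.
\begin{enumerate}[(H1)]
\item The root $r$ has $D(r)=\emptyset$.
\item For each node $t$ and each finite set $X$ with $t\in X\subseteq D(t)\cup\{t\}$, the node $t$ has exactly one child $s$ with $D(s)=X$. It has no other children.
\item Let $\alpha>0$ be a limit ordinal, and let $\varrho$ be a chain with one node on each level below~$\alpha$. Put
\[
D(\varrho):=\{v\in\varrho: v\in D(t)\text{ for all }t\in\varrho\text{ with }t>v\}.
\]
If $D(\varrho)$ is infinite, we place one node $u$ on level $\alpha$ above~$\varrho$, with $D(u):=D(\varrho)$. Otherwise we place none.
\end{enumerate}
The graph $\HH$ has vertex set~$\T$, and its edges join each node $t$ to the nodes in~$D(t)$.
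\end{definition}

An end is \emph{finitely dominated} if only finitely many vertices, possibly none, dominate it.

\begin{theorem}\label{MainThm}
The graph $\HH$ is connected and has $2^{\aleph_0}$ vertices, and deleting finitely many vertices from it leaves only finitely many components. Furthermore:
\begin{enumerate}[(i)]
\item All ends of $\HH$ have countable combined degree.
\item For every spanning tree $S$ of $\HH$ and every admissible pair $(d,m)$, there are $2^{\aleph_0}$ finitely dominated ends $\eps$ of degree $d$ with $m_S(\eps)=m$.
\item Let $1\le d\le\aleph_0$. If a path-connected subspace of $|\HH|$ contains all vertices and all finitely dominated ends of degree~$d$, then it contains a circle.
\end{enumerate}
\end{theorem}

The ends we find for $m=0$ are dominated, so Theorem~\ref{MainThm} includes Theorem~\ref{BPThm}.
The pair $(2,2)$ answers Problem~\ref{ProbBP}: no spanning tree of $\HH$ is end-injective even on the ends of degree~$2$.
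The pair $(\aleph_0,2^{\aleph_0})$ shows that every spanning tree of $\HH$ contains a subdivided infinite binary tree whose rays all belong to one end.

Statement~(i) cannot be improved to say that each end has finite degree or is finitely dominated, since a graph with such ends contains no subdivided~$K_{\aleph_0}$.
For $m\ne1$, the number of dominating vertices in~(ii) cannot be bounded independently of~$S$: Carmesin proved that for each finite~$k$, every connected graph has a spanning tree in which all ends with at most $k$ dominating vertices have multiplicity~$1$~\cite[Theorem~7.1 and Remark~6.14]{Carmesin}.
Our second result shows that for $m\ge1$ we cannot ask for the ends in~(ii) to be dominated, whichever graph we use.
It also answers Problem~\ref{ProbBP} positively as far as the dominated ends are concerned.

\begin{theorem}\label{PosThm}
Let $G$ be a connected graph each of whose ends has countable degree or only countably many dominating vertices.
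Then $G$ has a spanning tree that contains no ray dominated in~$G$.
\end{theorem}

In particular, such a graph has a rayless spanning tree if all its ends are dominated.
This conclusion was known for graphs without a subdivided $\aleph_1$-regular tree~\cite{Polat97} and for graphs with a normal spanning tree~\cite[Corollary~2]{BurgerKurkofka}, and it fails for the graph of Seymour and Thomas.

\subsection*{Methods and their sources}
We work with the $T$-graphs of Brochet and Diestel~\cite{BrochetDiestel}, whose ends were described by Kurkofka and Pitz~\cite{KurkofkaPitz}.
From~\cite{BP} we take the exit of a vertex, and the idea of playing it off against a limit node in a diagonal argument.
Sections~\ref{sec_miss} and~\ref{sec_tst} adapt the proofs of~\cite{BP} to our graph.
The main new argument is in Section~\ref{sec_many}, which treats all $m\ge1$.
Theorem~\ref{PosThm} is proved independently in Section~\ref{sec_pos}; the decomposition into countable pieces used there is a form of Halin's simplicial decompositions~\cite{Halin78}.

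\section{Ends, trees and \texorpdfstring{$T$}{T}-graphs}\label{sec_prelims}

Our notation is that of~\cite{BP}.
Two rays of a graph $G$ belong to the same \emph{end} if, for every finite vertex set~$X$, they have tails in the same component of $G-X$.
The \emph{degree} of an end is the supremum of the sizes of its families of disjoint rays.
A vertex $v$ \emph{dominates} an end, and each of its rays, if for every finite $X\not\ni v$ these rays have tails in the component of $G-X$ containing~$v$.
For a vertex set~$U$, we denote by $N(U)$ the set of its neighbours outside~$U$.
In a tree $S$ with root~$r$, a ray is \emph{rooted} if it starts at~$r$, and $vSr$ is the path from $v$ to~$r$.

\begin{lemma}\label{Admissible}
Let $S$ be a spanning tree of a graph~$G$, and let $\eps$ be an end of countable degree~$d$.
Then $(d,m_S(\eps))$ is admissible.
If $m_S(\eps)$ is uncountable, then $S$ contains a subdivided infinite binary tree all of whose rays belong to~$\eps$.
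\end{lemma}

\begin{proof}
Finitely many distinct rooted rays have disjoint tails, so $m_S(\eps)\le d$ if $d$ is finite.
Let $S'$ be the union of the rooted rays of $S$ in~$\eps$.
Every rooted ray $R$ of $S'$ belongs to~$\eps$.
Indeed, given a finite set~$X$, take a vertex $v$ of $R$ that is further from the root in $S$ than all of~$X$.
Some rooted ray in $\eps$ passes through~$v$, and from $v$ onwards both this ray and $R$ avoid~$X$.

A vertex of uncountable degree in $S'$ would give uncountably many disjoint rays in~$\eps$, so $S'$ is countable.
By the Cantor--Bendixson theorem, $S'$ has either countably many rooted rays, or $2^{\aleph_0}$ of them and a subdivided infinite binary tree as a subgraph.
\end{proof}

An \emph{order tree} $T$ is a poset with a least element in which all the sets $\downcl t:=\{v:v\le t\}$ are well-ordered.
We put $\upcl t:=\{v:v\ge t\}$ and use the usual notation for intervals.
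If $t$ is the greatest node below~$s$, then $s$ is a \emph{successor} and a \emph{child} of~$t$.
A \emph{high-ray} is a non-empty down-closed chain $\varrho$ with no greatest element, and a \emph{top} of $\varrho$ is a node $u$ with $\downcl u\setminus\{u\}=\varrho$.

A graph on $T$ is a \emph{$T$-graph} if adjacent nodes are comparable and the lower neighbours of each node $t$ are cofinal in $\downcl t\setminus\{t\}$.
It has \emph{finite adhesion} if $N(\upcl s)$ is finite for all successors~$s$.
We need the following properties of a $T$-graph $G$ of finite adhesion.
They go back to~\cite{BrochetDiestel,KurkofkaPitz} and can be found in this form in~\cite[Section~2]{BP}.
\begin{enumerate}[(F1)]
\item\label{F1} The graph $G$ is connected, each of its connected subgraphs has a least vertex in the order of~$T$, and all vertices of $N(\upcl t)$ lie below~$t$.
\item\label{F2} There is a bijection $\varrho\mapsto\eps_\varrho$ from the high-rays of $T$ to the ends of~$G$. A ray belongs to $\eps_\varrho$ if and only if it meets $\varrho$ cofinally, and in this case it has a tail in $\upcl t$ for every $t\in\varrho$.
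\item\label{F3} A vertex dominating $\eps_\varrho$ is either a top of~$\varrho$, or it lies in $\varrho$ and in $N(\upcl s)$ for all successors $s\in\varrho$ above it.
\item\label{F4} If no high-ray has two tops, then all ends of $G$ have countable combined degree.
\end{enumerate}

\section{The graph \texorpdfstring{$\HH$}{H}}\label{sec_graph}

We think of $D(t)$ as the set of vertices that are still available when we have climbed up to~$t$.
A vertex that has been dropped never returns:
\begin{equation}\label{Convex}
\text{if $v<t\le u$ and $v\in D(u)$, then $v\in D(t)$.}
\end{equation}
This follows from (H2) and (H3) by induction on~$u$.
In particular, each set $D(u)$ induces a complete graph.

\begin{lemma}\label{Basic}
The graph $\HH$ is a $T$-graph of finite adhesion on~$\T$, with $N(\upcl t)=D(t)$ for all~$t$.
Both $\T$ and its level $\omega$ have size~$2^{\aleph_0}$.
For every finite vertex set~$X$, the graph $\HH-X$ has at most $2^{|X|}$ components.
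\end{lemma}

\begin{proof}
Adjacent nodes are comparable, and every node is adjacent to its children.
Let $u$ be the top of a high-ray, let $v<u$, and let $s$ be the child of $v$ below~$u$.
By~\eqref{Convex}, the set $D(u)\cap\downcl v$ is contained in the finite set~$D(s)$.
As $D(u)$ is infinite, it is cofinal below~$u$.
So $\HH$ is a $T$-graph.
By \ref{F1} and~\eqref{Convex} we have $N(\upcl t)=D(t)$, which is finite for successors.

By induction, every level has at most $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$ nodes, so $|\T|\le2^{\aleph_0}$.
Given an infinite set $I\subseteq\omega$, put $t_0:=r$, and let $t_{n+1}$ be the child of $t_n$ with $D(t_{n+1})=\{t_i:i\in I,\ i<n\}\cup\{t_n\}$.
The resulting high-rays are distinct for distinct~$I$, and each has a top on level~$\omega$.

Finally, the least vertex $t$ of a component of $\HH-X$ satisfies $D(t)\subseteq X$.
So $t$ is the root or a successor, and such a node is determined by the set~$D(t)$.
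\end{proof}

With \ref{F1} and~\ref{F4}, this proves the first sentence of Theorem~\ref{MainThm} and statement~(i).
All the ends needed for (ii) and~(iii) will arise as follows.

\begin{definition}[Corridors]
A \emph{corridor} with \emph{base} $Z$ is a sequence $s_0<s_1<\cdots$ of successors of $\T$ such that for all~$n$,
\begin{enumerate}[(C1)]
\item\label{C1} $D(s_n)\cap D(s_{n+1})=Z$, and
\item\label{C2} $|D(t)|\ge|D(s_n)|$ for all $t\in[s_n,s_{n+1}]$.
\end{enumerate}
Its \emph{sections} are the sets $X_n:=D(s_n)\setminus Z$, its \emph{width} is $\sup_n|X_n|$, and its \emph{end} is $\eps_\varrho$ for $\varrho:=\bigcup_n\downcl{s_n}$.
\end{definition}

Note that $X_{n+1}\subseteq[s_n,s_{n+1})$, by \eqref{Convex} and~\ref{C1}.
Also $X_{n+1}\ne\emptyset$, as it contains the node of which $s_{n+1}$ is a child.

\begin{lemma}\label{Corridor}
Every corridor satisfies $\bigcap_n\upcl{s_n}=\emptyset$.
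The degree of its end is its width, and the vertices dominating its end are those of its base.
\end{lemma}

\begin{proof}
We have $D(\varrho)=Z$, by \eqref{Convex} and~\ref{C1}.
This set is finite, so $\varrho$ has no top, and hence no node lies above all the~$s_n$.

Consider finitely many disjoint rays in~$\eps_\varrho$.
Passing to tails, we may assume that they avoid~$Z$.
Choose $n$ so that none of them starts in~$\upcl{s_n}$.
By~\ref{F2} each of them enters $\upcl{s_n}$, so it meets $D(s_n)$ and hence~$X_n$.
Thus the degree is at most the width.

For the converse, fix $n_0\ge1$ and put $k:=|X_{n_0}|$.
For $n\ge n_0$, we claim that there are $k$ disjoint $X_n$--$X_{n+1}$ paths in the subgraph induced by $X_n\cup[s_n,s_{n+1})$.
Let $Y$ be a set of fewer than $k$ vertices.
By~\ref{C2}, the set $D(t)\setminus(Z\cup Y)$ is non-empty for all $t\in[s_n,s_{n+1}]$.
So we can start in $X_{n+1}\setminus Y$ and move to lower neighbours outside $Z\cup Y$ until, after finitely many steps, we first arrive below~$s_n$.
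By~\eqref{Convex} we arrive in~$X_n$.
The claim now follows from Menger's theorem.

The path systems for $n$ and $n+1$ can meet only in endvertices in~$X_{n+1}$, and non-consecutive systems are disjoint.
As each section induces a complete graph, we can join up these systems by edges inside the sections to obtain $k$ disjoint rays.
They meet $\varrho$ cofinally, so they belong to~$\eps_\varrho$.
Thus the degree equals the width.

Each vertex of $Z$ is adjacent to all vertices of all sections, so it dominates these rays.
By \ref{F3} and~\ref{C1}, no other vertex does.
\end{proof}

\section{Every spanning tree misses ends of every degree}\label{sec_miss}

We begin with the case $m=0$, following the plan of~\cite[Section~4]{BP}.

\begin{lemma}\label{Low}
Let $1\le d\le\aleph_0$, and let $h$ be a map that assigns to each node $v\ne r$ of $\T$ a node $h(v)<v$.
Then there is a corridor $s_0<s_1<\cdots$ of width $d$ with base $D(s_0)$ such that $h(v)<s_0$ for all vertices $v$ in its sections.
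\end{lemma}

\begin{proof}
Write $t\sqsubseteq u$ if $t\le u$ and $D(t)\subseteq D(u)$.
We claim that there is a successor $s_0$ such that for every successor $s\sqsupseteq s_0$ some node $u\sqsupseteq s$ has $h(u)<s_0$.

If not, we can choose successors $q_0\sqsubseteq q_1\sqsubseteq\cdots$ such that no $u\sqsupseteq q_{n+1}$ has $h(u)<q_n$.
We may assume that $D(q_n)\subsetneq D(q_{n+1})$, because whenever $q$ is a possible choice for~$q_{n+1}$, so is the child of $q$ for the set $D(q)\cup\{q\}$.
For $\varrho:=\bigcup_n\downcl{q_n}$, the set $D(\varrho)$ includes every $D(q_n)$, by~\eqref{Convex}.
So $\varrho$ has a top~$u$, and $u\sqsupseteq q_{n+1}$ for all~$n$.
But $h(u)<q_n$ for some~$n$.
This contradiction proves the claim.

Put $Z:=D(s_0)$.
Let $f(n):=\max\{0,n-d+1\}$ if $d$ is finite, and $f(n):=n/2$ otherwise.
Given $s_n\sqsupseteq s_0$, choose $u_n\sqsupseteq s_n$ with $h(u_n)<s_0$, and let $s_{n+1}$ be the child of $u_n$ with
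\[
D(s_{n+1})=Z\cup\{u_i:f(n)\le i\le n\}.
\]
This child exists, since the displayed set is contained in $D(s_n)\cup\{u_n\}$.
The numbers $|D(s_n)\setminus Z|$ are non-decreasing with supremum~$d$, and $D(s_n)\subseteq D(t)$ for all $t\in[s_n,u_n]$, by~\eqref{Convex}.
So \ref{C2} holds for the sequence $(s_n)$ and all its subsequences.
As $f(n)\to\infty$, some subsequence starting with $s_0$ also satisfies~\ref{C1}.
\end{proof}

Let $S$ be a spanning tree of~$\HH$, rooted at~$r$.
As in~\cite{BP}, the \emph{exit} $h(v)$ of a vertex $v\ne r$ is the first vertex on $vSr$ outside~$\upcl v$.
It lies in $N(\upcl v)=D(v)$.

\begin{lemma}\label{Missed}
For every $1\le d\le\aleph_0$, the tree $S$ misses an end of degree $d$ whose set of dominating vertices is finite and non-empty.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Low} to the exits of~$S$, and let $\eps$ be the end of the resulting corridor.
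By Lemma~\ref{Corridor}, its degree is $d$ and its set of dominating vertices is~$D(s_0)$.

Suppose that $\eps$ contains a rooted ray $R$ of~$S$.
By~\ref{F2}, some tail $yR$ of $R$ lies in~$\upcl{s_0}$.
Choose $n$ with $y\notin\upcl{s_n}$.
On its way into $\upcl{s_{n+1}}$, the ray $yR$ meets a vertex $v\in D(s_{n+1})$.
As $v\ge s_0$, it is not in the base, so $v\in X_{n+1}$.
Hence $h(v)<s_0$ and $v\ge s_n$, and the latter gives $y\notin\upcl v$.
The path $vSr$ runs backwards along~$R$, and it leaves $\upcl v$ at $y$ at the latest.
So $h(v)$ lies on $yR$, and thus in~$\upcl{s_0}$, a contradiction.
\end{proof}

\section{Topological spanning trees}\label{sec_tst}

The space $|G|$ consists of the 1-complex of $G$ and the ends of~$G$, with the topology \textsc{Top} of Diestel and K\"uhn~\cite[Section~2]{DiestelKuhn}.
\emph{Arcs} and \emph{circles} are subspaces homeomorphic to the unit interval and the unit circle, respectively.
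We use the topology only through the following three facts from~\cite[(T1) and Lemmas~5.2 and~5.3]{BP}, which hold for every $T$-graph $G$ of finite adhesion with root~$r$.
\begin{enumerate}[(A1)]
\item\label{A1} In a path-connected subspace of $|G|$ without a circle, any two points are joined by exactly one arc.
\item\label{A2} An arc from a vertex $v\ne r$ to $r$ has a first vertex outside~$\upcl v$, and that vertex is below~$v$.
\item\label{A3} Let $s$ be a successor in a high-ray~$\varrho$, and let $A$ be an arc from a vertex outside $\upcl s$ to~$\eps_\varrho$. Then $A$ runs through an edge from some $x\in N(\upcl s)$ into~$\upcl s$, and all its vertices after $x$ are in~$\upcl s$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{MainThm}(iii)]
Let $Y\subseteq|\HH|$ be a path-connected subspace that contains all vertices but no circle.
For $v\ne r$, let $h(v)$ be the first vertex outside $\upcl v$ on the arc in $Y$ from $v$ to~$r$.
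By \ref{A1} and~\ref{A2}, this is well defined and $h(v)<v$.
Take a corridor as in Lemma~\ref{Low}.
Its end $\eps$ is finitely dominated and has degree~$d$, so it suffices to show that $\eps\notin Y$.

Otherwise $Y$ contains an arc $A$ from $r$ to~$\eps$.
By~\ref{A3}, it has a vertex $y$ such that all vertices of the subarc $A'$ from $y$ to $\eps$ lie in~$\upcl{s_0}$.
Choose $n$ with $y\notin\upcl{s_n}$.
By~\ref{A3} again, $A'$ contains a vertex $v\in D(s_{n+1})$.
As in the proof of Lemma~\ref{Missed}, we get $v\in X_{n+1}$, so $h(v)<s_0$ and $y\notin\upcl v$.
By~\ref{A1}, the arc in $Y$ from $v$ to $r$ runs backwards along $A$ through~$y$.
So $h(v)$ lies on~$A'$, and thus in~$\upcl{s_0}$, a contradiction.
\end{proof}

\section{Ends with a prescribed number of rays}\label{sec_many}

For this section we fix a spanning tree $S$ of~$\HH$, rooted at~$r$, and an admissible pair $(d,m)$ with $m\ge1$.
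We look for a corridor of width $d$ whose end has multiplicity~$m$.

\subsection*{Projections}
For a node $t\ne r$ and any vertex~$v$, let $\pi_t(v)$ be the first vertex on $vSr$ outside~$\upcl t$.
So $\pi_t$ fixes all vertices below~$t$, and $\pi_t(t)$ is the exit~$h(t)$.
Whenever $r<t\le u$, we have
\begin{equation}\label{Proj}
\pi_t\circ\pi_u=\pi_t\qquad\text{and}\qquad\pi_t\bigl(D(u)\cup\{u\}\bigr)\subseteq D(t).
\end{equation}
The first assertion holds because $\upcl u\subseteq\upcl t$.
The second follows from~\eqref{Convex} for vertices below~$t$, and from $N(\upcl t)=D(t)$ for vertices in~$\upcl t$.

A \emph{thread} of a corridor is a sequence $(x_n)$ with $x_n\in X_n$ and $\pi_{s_n}(x_{n+1})=x_n$ for all~$n$.

\begin{lemma}\label{Threads}
If a corridor satisfies $\pi_{s_n}(X_{n+1})\subseteq X_n$ for all~$n$, then the multiplicity of its end $\eps$ is the number of its threads.
\end{lemma}

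\begin{proof}
Let $R$ be a rooted ray of $S$ in~$\eps$.
By~\ref{F2}, it has a last vertex $x_n(R)$ outside~$\upcl{s_n}$, and this lies in~$D(s_n)$.
We have $x_n(R)=\pi_{s_n}(v)$ for all but finitely many vertices $v$ of~$R$.
So \eqref{Proj} gives $\pi_{s_n}(x_{n+1}(R))=x_n(R)$.
Let $yR$ be a tail of $R$ that avoids the base.
For large $n$ we have $y\notin\upcl{s_n}$, so $x_n(R)$ lies on $yR$ and hence in~$X_n$.
By our assumption, $x_n(R)\in X_n$ then holds for all~$n$.
Thus $(x_n(R))$ is a thread.
It consists of infinitely many vertices of~$R$, so it determines~$R$.

Conversely, let $(x_n)$ be a thread.
Each $x_n$ lies on $x_{n+1}Sr$, and the $x_n$ are distinct and cofinal in $\bigcup_n\downcl{s_n}$.
So the union of the paths $x_nSr$ is a rooted ray $R$ in~$\eps$.
As $\pi_{s_n}(x_k)=x_n$ for all $k\ge n$, we have $x_n(R)=x_n$.
\end{proof}

Here is the idea of what follows.
As we climb~$\T$, we decide which vertices stay available, while $S$ decides from which of them each new vertex descends.
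We would like $m$ lines of descent to be continued over and over again.
If $S$ refuses to continue one of them, we set its vertices aside, keep them available for good, and try again with the other lines.
Infinitely many failures ought to lead to a limit node all of whose lower neighbours have been refused, although one of them is its exit.
The difficulty is that a refusal is binding only while the other lines survive, so these have to survive at the limit too.

\subsection*{States}
A \emph{state} is a triple $p=(s,Z,\cA)$, where $s$ is a successor, $Z$ is a subset of $D(s)$ with $|D(s)\setminus Z|\le d$, and $\cA$ is a partition of $D(s)\setminus Z$ into at most $m$ non-empty \emph{classes}.
We call $Z$ the \emph{base} of~$p$.
A node $u\ge s$ \emph{respects} $p$ if
\begin{enumerate}[(R1)]
\item\label{R1} $Z\subseteq D(u)$,
\item\label{R2} $\pi_s(D(u))$ meets every class of~$p$, and
\item\label{R3} $|D(t)|\ge|D(s)|$ for all $t\in[s,u]$.
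\end{enumerate}
The node $s$ respects~$p$.
If $u$ respects~$p$, then so does every $t\in[s,u]$: here \ref{R1} follows from~\eqref{Convex}, and \ref{R2} from $\pi_s(D(u))=\pi_s(\pi_t(D(u)))\subseteq\pi_s(D(t))$.

A set $A\subseteq D(s)$ is \emph{barren} in $p$ if no node $u$ respecting $p$ has $\pi_s(u)\in A$.
A state is \emph{sound} if its base is barren in it.
A sound state has at least one class, since $\pi_s(s)\in D(s)\setminus Z$.

A state $p'=(s',Z',\cA')$ \emph{extends} $p$ if $s'$ respects~$p$, if $Z\subseteq Z'$, and if for every $A'\in\cA'$ the set $\pi_s(A')$ is contained in a class of~$p$, the \emph{origin} of~$A'$.
By \ref{R2} for~$s'$, we then have:
\begin{equation}\label{Survive}
\text{every class of $p$ meets $\pi_s(Z')$ or is the origin of a class of~$p'$.}
\end{equation}
The extension is \emph{plain} if $Z'=Z$ and every class of $p$ is the origin of exactly one class of~$p'$.
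Primes and indices on the name of a state always carry over to its three entries.

\begin{lemma}\label{Extend}
Let $p'$ extend~$p$.
\begin{enumerate}[(i)]
\item Every node respecting $p'$ respects~$p$, and every extension of $p'$ extends~$p$.
\item If $p$ is sound and $Z'=Z$, then $p'$ is sound.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u$ respect~$p'$.
Clearly $u$ satisfies \ref{R1} and \ref{R3} for~$p$.
For~\ref{R2}, consider a class $A$ of~$p$.
If $A$ meets $\pi_s(Z')$, we are done, as $Z'\subseteq D(u)$.
Otherwise $A$ is the origin of a class~$A'$, by~\eqref{Survive}.
Some $v\in D(u)$ has $\pi_{s'}(v)\in A'$, and then $\pi_s(v)\in A$ by~\eqref{Proj}.
The second assertion follows from the first and~\eqref{Proj}.

(ii) If $u$ respects $p'$ and $\pi_{s'}(u)\in Z$, then $u$ respects $p$ and $\pi_s(u)=\pi_s(\pi_{s'}(u))\in Z$, which is impossible.
\end{proof}

We use two ways of extending a sound state~$p$.
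First, if a class $A$ is barren in~$p$, then $(s,Z\cup A,\cA\setminus\{A\})$ extends~$p$, and it is sound by Lemma~\ref{Extend}(i).
We call this \emph{setting $A$ aside}.

Second, let $u$ respect~$p$, and let $X$ be a finite set such that
\begin{equation}\label{Cut}
\begin{gathered}
Z\cup\{u\}\subseteq X\subseteq D(u)\cup\{u\},\qquad |D(s)|\le|X|\le|Z|+d,\\
\text{and $\pi_s(X)$ meets every class of~$p$.}
\end{gathered}
\end{equation}
Then the child $s'$ of $u$ with $D(s')=X$ respects~$p$.
No $v\in X\setminus Z$ has $\pi_s(v)\in Z$: either $v<s$ and $\pi_s(v)=v$, or $v\in[s,u]$ and $v$ respects the sound state~$p$.
So the sets $\{v\in X:\pi_s(v)\in A\}$, for $A\in\cA$, form a partition $\cA'$ of $X\setminus Z$ into non-empty classes.
We put
\[
p[u,X]:=(s',Z,\cA').
\]
This is a plain extension of~$p$, and it is sound by Lemma~\ref{Extend}(ii).

\begin{lemma}[Moves]\label{Moves}
Let $p$ be a sound state.
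\begin{enumerate}[(i)]
\item \emph{Merging.} For every integer $k$ with $|D(s)\setminus Z|\le k\le d$, there is a plain extension $p'$ of $p$ such that $|D(s')\setminus Z|=k$ and $\pi_s$ is constant on each class of~$p'$.
\item \emph{Renewing.} There is a plain extension $p'$ of $p$ that has a barren class or satisfies $D(s)\cap D(s')=Z$.
\item \emph{Splitting.} If $|\cA|<m$ and $A\in\cA$ is not barren, then $p$ has an extension with base $Z$ in which $A$ is the origin of exactly two classes, and every other class of $p$ is the origin of exactly one.
\end{enumerate}
All these extensions are sound.
\end{lemma}

\begin{proof}
Soundness follows from Lemma~\ref{Extend}(ii).

(i) Put $t_0:=s$, and let $t_{i+1}$ be the child of $t_i$ with $D(t_{i+1})=D(t_i)\cup\{t_i\}$.
All the $t_i$ respect~$p$, so $\pi_s$ maps them into the finite set $D(s)\setminus Z$.
Choose $k-|\cA|+1\ge1$ of them with the same image~$x$, and let $u$ be the highest of these.
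Let $X$ consist of the chosen nodes, of~$Z$, and of one vertex from each class of $p$ not containing~$x$.
Then $|X|=|Z|+k$ and \eqref{Cut} holds, and $p[u,X]$ is as desired.

For the other two parts, let $A$ be a class that is not barren, and let $u$ be a node that respects $p$ and has $\pi_s(u)\in A$.
For each class $B\ne A$, use \ref{R2} to pick a vertex of $D(u)$ that $\pi_s$ maps into~$B$.
Let $X_0$ consist of these vertices, of~$Z$, and of~$u$.
Then $|X_0|=|Z|+|\cA|\le|D(s)|$, and $u$ is the only vertex of $X_0$ that $\pi_s$ maps into~$A$.

(ii) Let $x\in A$, so that $x\notin X_0$.
Since $|D(u)|\ge|D(s)|$, we can enlarge $X_0$ to a set $X\subseteq(D(u)\cup\{u\})\setminus\{x\}$ of size~$|D(s)|$, and we pass to $p[u,X]$.
Thus any one vertex of a non-barren class can be dropped in a plain extension, and by~\eqref{Convex} it does not return in later extensions.
We drop in turn those vertices of the original set $D(s)\setminus Z$ that are still present, stopping early if we reach a state with a barren class.

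(iii) The exit $h(u)$ lies in $D(u)$, and $\pi_s(h(u))=\pi_s(u)\in A$ by~\eqref{Proj}.
Enlarge $X_0\cup\{h(u)\}$ to a set $X\subseteq D(u)\cup\{u\}$ of size $\max\{|D(s)|,|X_0|+1\}$.
As $|\cA|<m$ and $(d,m)$ is admissible, we have $|\cA|+1\le d$, so \eqref{Cut} holds.
In $p[u,X]$, the class with origin $A$ contains both $u$ and~$h(u)$.
We split $\{u\}$ off it as a new class.
\end{proof}

\subsection*{The diagonal}
A class $A$ of a sound state $p$ is \emph{fertile} if $\pi_s(Z')\cap A=\emptyset$ for every sound extension $p'$ of~$p$.
A fertile class is not barren, since otherwise we could set it aside.
By Lemma~\ref{Extend}(i) and~\eqref{Proj}, fertility is inherited: in a sound extension of~$p$, every class with a fertile origin is fertile.

\begin{lemma}\label{Diagonal}
Some sound state has a fertile class.
\end{lemma}

\begin{proof}
Suppose not.
We first show that every sound state $p$ has a sound extension $p'$ such that
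\begin{enumerate}[(a)]
\item $\pi_s(Z')$ meets every class of~$p$, and
\item $D(s)\cap D(s')\subseteq Z'$.
\end{enumerate}

To obtain~(a), start with $p':=p$ and treat the classes $A$ of $p$ one at a time.
If $A$ does not yet meet $\pi_s(Z')$, then by~\eqref{Survive} it is the origin of a class $A'$ of~$p'$.
As $A'$ is not fertile, $p'$ has a sound extension $p''$ such that $\pi_{s'}(Z'')$ meets~$A'$.
Then $\pi_s(Z'')$ meets~$A$, and we continue with $p''$ in place of~$p'$.
Bases only grow under extension, so what we have achieved for $A$ is never lost.

To obtain~(b) as well, apply Lemma~\ref{Moves}(ii) to the current state.
If the result has a barren class, set that class aside and apply the lemma again.
Each repetition lowers the number of classes.
So eventually some application, to a state $p'$ say, yields a state $p''$ with $D(s')\cap D(s'')=Z''$.
By~\eqref{Convex} we have $D(s)\cap D(s'')\subseteq D(s')$, so $p''$ satisfies both (a) and~(b).

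Now let $s_0$ be the child of the root, and let $p_0:=(s_0,\emptyset,\{\{r\}\})$, a sound state.
Recursively, let $p_{n+1}$ be a sound extension of $p_n$ satisfying (a) and~(b).
As sound states have at least one class, (a) gives $Z_n\subsetneq Z_{n+1}$, and (b) gives $s_n<s_{n+1}$.
Consider the high-ray $\varrho:=\bigcup_n\downcl{s_n}$.
By~\eqref{Convex}, every $Z_n$ is contained in~$D(\varrho)$.
Conversely, a vertex of $D(\varrho)$ lies in $D(s_n)\cap D(s_{n+1})$ for large~$n$, and hence in~$Z_{n+1}$.
So $D(\varrho)=\bigcup_nZ_n$ is infinite, and $\varrho$ has a top $u$ with $D(u)=\bigcup_nZ_n$.

The node $u$ respects every~$p_n$.
Indeed, \ref{R1} is clear, \ref{R2} holds by~(a), and \ref{R3} holds because $D(u)$ is infinite and all $s_k$ with $k\ge n$ respect~$p_n$.
But the exit $h(u)\in D(u)$ lies in some~$Z_n$, and then
\[
\pi_{s_n}(u)=\pi_{s_n}(h(u))=h(u)\in Z_n.
\]
This contradicts the soundness of~$p_n$.
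\end{proof}

Among the sound states with a fertile class, call those with the least number of non-fertile classes \emph{optimal}.

\begin{lemma}\label{Optimal}
An optimal state has no barren class.
Its plain extensions are optimal, and so are the states obtained from it by splitting a fertile class.
\end{lemma}

\begin{proof}
Recall that fertility is inherited.
A barren class is not fertile, so setting it aside would give a sound state with a fertile class and with fewer non-fertile classes.
The extensions in the second sentence are sound and have a fertile class.
Their non-fertile classes have distinct non-fertile origins, so there are no more of them than before.
\end{proof}

\subsection*{Building the corridor}
From an optimal state onwards, renewing always succeeds, and we may split fertile classes whenever there are fewer than $m$ classes.

\begin{lemma}\label{Many}
There is a finitely dominated end $\eps$ of degree $d$ with $m_S(\eps)=m$.
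\end{lemma}

\begin{proof}
By Lemma~\ref{Diagonal} there is an optimal state $p_0=(s_0,Z,\cA_0)$.
We construct optimal states $p_n=(s_n,Z,\cA_n)$, obtaining $p_{n+1}$ from $p_n$ in three steps by Lemmas~\ref{Moves} and~\ref{Optimal}.
First we merge, with $k:=\min\{d,|D(s_n)\setminus Z|+1\}$.
Next we renew; since no barren class can appear, this drops all current vertices outside~$Z$.
Finally we split, according to the following rule.
\begin{itemize}
\item If $m$ is finite, we split one fertile class, unless there are already $m$ classes.
\item If $m=\aleph_0$, we maintain one marked fertile class, chosen arbitrarily in~$p_0$. In a plain extension the mark passes to the class whose origin was marked. We split the marked class and mark just one of the two resulting classes.
\item If $m=2^{\aleph_0}$, we split each fertile class once, one after another.
\end{itemize}

Each $p_{n+1}$ extends~$p_n$.
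By the renewing step and~\eqref{Convex}, we have $D(s_n)\cap D(s_{n+1})=Z$, and in particular $s_n<s_{n+1}$.
Condition~\ref{C2} follows from~\ref{R3}.
So $s_0<s_1<\cdots$ is a corridor with base~$Z$.
Its sections have size at most~$d$, and by the merging step they grow strictly as long as their size is less than~$d$.
So its width is~$d$, and by Lemma~\ref{Corridor} its end $\eps$ is finitely dominated and has degree~$d$.
As $p_{n+1}$ extends~$p_n$, we have $\pi_{s_n}(X_{n+1})\subseteq X_n$.
By Lemma~\ref{Threads}, it remains to show that there are exactly $m$ threads.

A \emph{line} is a sequence $(A_n)$ with $A_n\in\cA_n$ in which each $A_n$ is the origin of~$A_{n+1}$.
The classes containing the vertices of a thread form a line.
Conversely, let $(A_n)$ be a line.
By the merging step and~\eqref{Proj}, the map $\pi_{s_n}$ takes a single value $x_n\in A_n$ on~$A_{n+1}$.
Then $(x_n)$ is a thread running through the classes~$A_n$, and it is the only one.
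So there are as many threads as lines.

If $m$ is finite, then from some point on each $p_n$ has $m$ classes and $p_{n+1}$ is a plain extension of it, so there are exactly $m$ lines.
If $m=\aleph_0$, then the marked classes form one line, and each unmarked class lies on exactly one line.
As the number of classes is finite at each stage and tends to infinity, there are exactly $\aleph_0$ lines.
If $m=2^{\aleph_0}$, then each fertile class of $p_n$ is the origin of two fertile classes of~$p_{n+1}$, so there are exactly $2^{\aleph_0}$ lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}(ii)]
Lemmas~\ref{Missed} and~\ref{Many} provide one end of the required kind for every spanning tree and every admissible pair.
To find more, let $t$ be a node on level~$\omega$, let $s$ be its child with $D(s)=\{t\}$, and let $H_t$ be the subgraph induced by $\{t\}\cup\upcl s$.
The recursion of Definition~\ref{DefH} proceeds above $s$ exactly as it does above the only child of the root, so $H_t$ is isomorphic to~$\HH$.

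Since $N(\upcl s)=\{t\}$, any spanning tree of $\HH$ induces a spanning tree of~$H_t$.
For the same reason, every end of $H_t$ defines an end of $\HH$ with the same degree, dominating vertices and multiplicity, and ends coming from different nodes $t$ are different.
By Lemma~\ref{Basic} we obtain $2^{\aleph_0}$ ends as desired.
There are no more, as $\HH$ has only $2^{\aleph_0}$ rays.
\end{proof}

\section{Spanning trees without dominated rays}\label{sec_pos}

We now prove Theorem~\ref{PosThm}.
Let $U$ be a set of vertices of a graph~$G$.
A ray $R$ in $G-U$ \emph{clings to} $U$ if $G-F$ contains an $R$--$U$ path for every finite set $F\subseteq V(G)\setminus U$.
In this case all tails of $R$ cling to~$U$, and $R$ clings to every superset of $U$ that it avoids.
A ray in $G-U$ that is dominated by a vertex of $U$ clings to~$U$.

A \emph{layer} on $U$ is a family of paths, pairwise disjoint outside~$U$, each of which meets $U$ in its last vertex and nowhere else.
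To \emph{add} the layer to $U$ is to add the vertices of these paths.
The union of a layer on $U$ with a rayless tree on $U$ is again a rayless tree.

\begin{lemma}\label{Greedy}
Let $Y\subseteq V(G)\setminus U$ be countable.
There is a layer on $U$ whose paths start in $Y$ and whose set $L$ of vertices outside $U$ has the following property: each $y\in Y\setminus L$ is separated from $U$ by a finite subset of~$L$.
In particular, $L$ meets every ray that meets $Y$ and clings to~$U$.
\end{lemma}

\begin{proof}
Go through $Y$ in a sequence of length at most~$\omega$.
When we come to~$y$, let $F$ be the finite set of vertices outside $U$ on the paths chosen so far, and choose a $y$--$U$ path in $G-F$ if there is one.
This gives the desired layer.
A ray that contains $y\in Y$ and avoids $L$ is separated from $U$ by the same finite subset of $L$ as $y$ is, so it does not cling to~$U$.
\end{proof}

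From now on, $G$ is as in Theorem~\ref{PosThm}.

\begin{lemma}\label{OneEnd}
By adding one layer to~$U$, we can obtain a set $U'$ such that in each component of $G-U'$, all rays that cling to $U$ belong to the same end of~$G$.
\end{lemma}

\begin{proof}
Put $G':=G-U$.
Call two vertices of $G'$ \emph{linked} if $G'$ contains uncountably many internally disjoint paths between them.
Every set of pairwise linked vertices is countable.
Otherwise a recursion of length $\omega_1$ would produce a subdivided~$K_{\aleph_1}$, and thus an end with uncountable degree and uncountably many dominating vertices.

Call $W\subseteq V(G')$ \emph{closed} if, for every component of $G'-W$, its neighbours in $W$ are pairwise linked.
The empty set is closed, and so is the union of any chain of closed sets.
We construct an increasing sequence of closed sets $W_\alpha$ that exhausts~$V(G')$, starting with $W_0:=\emptyset$ and taking unions at limits.

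Given $W_\alpha\ne V(G')$, let $C_\alpha$ be the vertex set of a component of $G'-W_\alpha$, and let $N_\alpha$ be its set of neighbours in~$W_\alpha$, which is countable.
By closing off in $\omega$ steps, we find a non-empty countable set $Y_\alpha\subseteq C_\alpha$ such that:
\begin{enumerate}[(a)]
\item for any two vertices of $N_\alpha\cup Y_\alpha$ that are not linked, some maximal family of internally disjoint paths between them in $G'$ meets $C_\alpha$ only inside~$Y_\alpha$;
\item for every $y\in Y_\alpha$ and every finite $F\subseteq Y_\alpha$, if $G[C_\alpha\cup U]-F$ contains a $y$--$U$ path, then so does $G[Y_\alpha\cup U]-F$.
\end{enumerate}
Then $W_{\alpha+1}:=W_\alpha\cup Y_\alpha$ is closed.
Indeed, any two neighbours in $G'$ of a component of $G'[C_\alpha\setminus Y_\alpha]$ lie in $N_\alpha\cup Y_\alpha$ and are joined by a path through this component, so they are linked by~(a).

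Apply Lemma~\ref{Greedy} to $Y_\alpha$ in the graph $G[Y_\alpha\cup U]$, and let $L_\alpha\subseteq Y_\alpha$ be the resulting set.
As the $Y_\alpha$ are disjoint, these layers together form a layer on~$U$.
Put $U':=U\cup\bigcup_\alpha L_\alpha$.

Let $K$ be a component of $G-U'$.
Take the least $\alpha$ for which $K$ contains a vertex $y\in Y_\alpha$.
Then $K$ avoids~$W_\alpha$, so $V(K)\subseteq C_\alpha$.
Some finite $F\subseteq L_\alpha$ separates $y$ from $U$ in $G[Y_\alpha\cup U]$, and hence in $G[C_\alpha\cup U]$, by~(b).
As $K$ is connected and avoids~$F$, it follows that every $K$--$U$ path in $G-F$ meets~$N_\alpha$.

Now let $X\subseteq V(G')$ be finite, and let $R\subseteq K$ be a ray that clings to~$U$.
A tail of $R$ avoiding $X$ sends a path to $U$ in $G-(F\cup X)$.
So the component of $G'-X$ containing this tail meets~$N_\alpha$.
Only one component of $G'-X$ does so, because the vertices of $N_\alpha$ are pairwise linked.
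Hence all such rays $R$ belong to the same end of~$G'$, and thus of~$G$.
\end{proof}

\begin{lemma}\label{FourLayers}
By adding four layers in succession to~$U$, we can obtain a set $U^+\supseteq N(U)$ such that no ray of $G-U^+$ clings to~$U$.
\end{lemma}

\begin{proof}
Let $U_1$ be the set provided by Lemma~\ref{OneEnd}.
For each component $K$ of $G-U_1$ that contains rays clinging to~$U$, let $\eps_K$ be their end.

If $\eps_K$ has only countably many dominating vertices, apply Lemma~\ref{Greedy} to $U_1$ and the set $Y$ of those that lie in~$K$.
Each $y\in Y$ dominates a ray that clings to~$U_1$, so no finite set avoiding $U_1\cup\{y\}$ separates $y$ from~$U_1$.
Hence the layer covers~$Y$.
Its paths lie in $K$ except for their last vertices, so the layers for the various $K$ together form a layer on~$U_1$.
Add it to obtain~$U_2$.

Now let $K'$ be a component of $G-U_2$ that contains a ray clinging to~$U$, and let $K$ be the component of $G-U_1$ containing it.
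We claim that some countable set $Y\subseteq V(K')$ meets all rays of $\eps_K$ in~$K'$.
If $\eps_K$ has countable degree, take the vertices of a maximal family of disjoint such rays.
Otherwise $\eps_K$ has countably many dominating vertices, and none of them lies in~$K'$.
So for each $v\in V(K')$ there is a finite set $F_v\not\ni v$ such that the component $K_v$ of $G-F_v$ containing $v$ contains no ray of~$\eps_K$.
Choose a non-empty countable set $Y\subseteq V(K')$ with $F_v\cap V(K')\subseteq Y$ for all $v\in Y$.
For $v\in Y$, every neighbour of $K_v$ in $K'$ lies in $F_v$ and hence in~$Y$.
As $K'$ is connected, the components $K_v$ with $v\in Y$ therefore cover its vertices.
A ray of $\eps_K$ in $K'$ starts in one of these $K_v$ and has to leave it, so it meets $F_v\cap V(K')\subseteq Y$.
This proves the claim.

For each such~$K'$, apply Lemma~\ref{Greedy} to $U_2$ and this set~$Y$.
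Together these layers form a third layer, and it meets every ray of $G-U_2$ that clings to~$U$.
The fourth layer consists of one edge to $U$ from each vertex of $N(U)$ not yet covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PosThm}]
Pick a root~$r$, and put $U_0:=\{r\}$ and $U_{n+1}:=U_n^+$, as in Lemma~\ref{FourLayers}.
The layers added along the way yield rayless trees $S_0\subseteq S_1\subseteq\cdots$ with $V(S_n)=U_n$.
As $G$ is connected and $N(U_n)\subseteq U_{n+1}$, their union $S$ is a spanning tree of~$G$.

A rooted ray $R$ of $S$ meets each $S_n$ in an initial segment, which is finite since $S_n$ is rayless.
If a vertex of some $U_n$ dominated~$R$, then a tail of $R$ in $G-U_{n+1}$ would cling to~$U_n$, contrary to the choice of~$U_{n+1}$.
So no rooted ray of $S$ is dominated, and hence no ray of $S$ is.
\end{proof}

\section{An open problem}\label{sec_open}

Call a spanning tree \emph{end-surjective} if it misses no end.
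The two counterexamples of Bowler and Pitz have end-injective but no end-surjective spanning trees, and $\HH$ has neither.
The graphs of Seymour and Thomas and of Thomassen have end-surjective but no end-injective spanning trees.
We do not know whether this last combination can occur when all ends are small.

\begin{problem}
Let $G$ be a connected graph whose ends all have countable degree, and suppose that $G$ has an end-surjective spanning tree.
Must it have an end-injective, or even an end-faithful, spanning tree?
\end{problem}

\end{document}
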